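\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=2.6cm,right=2.6cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ov}{Ov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\alpha_{\mathrm c}^{*}}
\newcommand{\amin}{\alpha_{\mathrm c,\min}}
\newcommand{\amax}{\alpha_{\mathrm c,\max}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
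\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A barrier proof of the spectral transition in multi-index models]
{A barrier proof of the spectral phase transition\\ in Gaussian multi-index models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian multi-index models, block Wishart matrices, BBP transition, barrier method, weak recovery}

\begin{abstract}
Let $(x_i,y_i)_{i\le n}$ be samples from a Gaussian multi-index model in dimension $d$, with $n/d\to\alpha$, and let $T$ be a bounded map into symmetric matrices of fixed size. Krzakala, Mergny and Piccolo determined when the largest eigenvalue of
\[
D_n=\frac1n\sum_{i=1}^n T(y_i)\otimes x_ix_i^\top
\]
leaves the bulk, showed that its eigenvector is then correlated with the hidden subspace, and found the best threshold over all $T$. We give a short, self-contained proof of these theorems, with almost sure convergence. The sharp edge of the noise spectrum comes from a matrix-valued barrier argument, whose inductive step is the sum of two elementary matrix inequalities. This replaces the use of free probability and of spectral comparison theorems. The outlier is then read off from the weak limit of one spectral measure, and the optimal threshold from one test matrix.
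\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

In a Gaussian multi-index model, a response depends on a high-dimensional Gaussian covariate only through its projection on an unknown subspace of fixed dimension. The first task in learning such a model is \emph{weak recovery}: finding a direction that is correlated with the subspace. When the sample size is proportional to the dimension, approximate message passing (AMP) has a sharp threshold for this task, provided that it is started from a little side information~\cite{Tro}. Defilippis et al.~\cite{Def} proposed to do without side information by taking a top eigenvector of
\begin{equation}\label{eq:D}
D_n=\frac1n\sum_{i=1}^n T(y_i)\otimes x_ix_i^\top
\end{equation}
for a suitable matrix-valued function $T$. They conjectured that this eigenvector becomes informative exactly at the AMP threshold, through a transition of Baik--Ben Arous--P\'ech\'e type~\cite{BBP}.

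Krzakala, Mergny and Piccolo~\cite{KMP} proved the conjecture and described the transition for every bounded $T$. The main obstacle is that the weights $T(y_i)$ are indefinite and do not commute, which makes it hard to exclude noise eigenvalues above the bulk. In~\cite{KMP} the noise matrix is linearized and compared with a free operator by a theorem of Bandeira, Cipolloni, Schr\"oder and van Handel~\cite{BCSH}. The free operator is then matched, through its operator-valued cumulants, with an operator on Fock space whose spectrum can be bounded. The outlier is found from a uniform limit for a Schur complement, and the optimal threshold from a monotone fixed-point iteration.

We prove the same theorems by a shorter route, which rests on three observations.

First, the noise edge can be bounded directly. We add the samples one at a time and keep a $p\times p$ matrix barrier above the partial sums. With the right increment of the barrier, convexity of the matrix inverse and the Woodbury formula show that a partial trace of the resolvent grows by at most a martingale difference. This inequality has no remainder term, and it is indifferent to the signs of the weights and to whether they commute.

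Second, once the noise edge is known, the outlier requires no resolvent estimate near the real axis. An eigenvalue above the noise has an eigenvector with a macroscopic signal component, so it is visible in the \emph{weak} limit of the spectral measure of $D_n$ in the signal directions. One leave-one-out computation, far from the spectrum, gives this limit, the bulk law, and the existence of a solution to the Dyson equation.

Third, the barrier bound holds for a whole family of test matrices. For the optimal preprocessing, one explicit test matrix places the noise edge below a zero of the outlier equation.

From outside we use only linear algebra, basic probability and complex analysis, and the four classical statements collected in Fact~\ref{fact}.

\subsection{Notation}
We write $\Sym_p$ for the real symmetric $p\times p$ matrices, $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues, $\preceq$ for the Loewner order, and $\Im A=(A-A^*)/2i$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_{\mathrm F}$ is the Frobenius norm. A scalar added to or compared with a matrix stands for that multiple of the identity. Matrix-valued measures take positive semidefinite values, and $\C_+$ is the open upper half-plane.

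We view $A\in\C^{pm\times pm}$ as a $p\times p$ array of $m\times m$ blocks $A_{ab}$, and set
\[
\tau(A)=\Big(\frac1n\Tr A_{ab}\Big)_{a,b\le p}.
\]
The normalization is by the sample size $n$. If $u\sim\mathcal N(0,I_m)$ and $V=n^{-1/2}I_p\otimes u$, then
\[
\E[V^\top AV]=\tau(A),\qquad VQV^\top=\tfrac1n\,Q\otimes uu^\top\quad(Q\in\C^{p\times p}).
\]
Thus $\tau$ preserves the Loewner order and $\|\tau(A)\|\le\frac mn\|A\|$. Also $\Tr\tau(A)=\frac1n\Tr A$ and $\tau((Q\otimes I_m)A)=Q\tau(A)$.

For random matrices of fixed size, $X=\cO(a_n)$ means that $(\E\|X\|^\ell)^{1/\ell}\le c_\ell a_n$ for every $\ell\ge2$, uniformly in any sample index or unit vector involved. Such bounds multiply, by H\"older's inequality. By Markov's inequality with $\ell=6$ and the Borel--Cantelli lemma,
\begin{equation}\label{eq:BC}
X_1,\dots,X_n=\cO(n^{-1/2})\quad\Longrightarrow\quad\max_{k\le n}\|X_k\|\to0\quad\text{a.s.}
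\end{equation}

\subsection{Model}
Let $W_*\in\R^{d\times r}$ have orthonormal columns. The pairs $(x_i,y_i)$ are independent copies of $(x,y)$, where $x\sim\mathcal N(0,I_d)$ and, given $x$, the response $y\in\R^q$ has law $P_*(\,\cdot\mid s)$ with $s=W_*^\top x$. The kernel $P_*$ does not depend on $n$. Given $T\colon\R^q\to\Sym_p$, we define $D_n$ by~\eqref{eq:D}.

\begin{hyp}\label{h:prop}
The integers $p,q,r$ are fixed, and $d=d(n)$ satisfies $n/d\to\alpha\in(0,\infty)$.
\end{hyp}

\begin{hyp}\label{h:T}
The map $T$ is measurable, and $\|T(y)\|\le C_T$ a.s.\ for a constant $C_T>0$.
\end{hyp}

We abbreviate $T=T(y)$ and $T_i=T(y_i)$, and put
\[
C=\E[ss^\top\mid y],\qquad \bar C=C-I_r .
\]
Then $C\succeq0$, $\E\bar C=0$ and $\E\|C\|^2\le\E\|s\|^4<\infty$. The spectral estimator $\widehat W\in\R^{d\times p}$ is obtained by cutting a top eigenvector of $D_n$ into $p$ columns. Its overlap with the hidden subspace is
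\[
\Ov(\widehat W)=\|W_*^\top\widehat W\|_{\mathrm F}^2\big/\|\widehat W\|_{\mathrm F}^2 .
\]

\subsection{Main results}
Assumptions~\ref{h:prop} and~\ref{h:T} are in force throughout. The bulk is described by the matrix Dyson equation
\begin{equation}\label{eq:MDE}
M(z)^{-1}=-z+\E\big[T(I_p+\alpha^{-1}M(z)T)^{-1}\big],\qquad z\in\C_+ .
\end{equation}
An analytic $M\colon\C_+\to\C^{p\times p}$ is a \emph{normalized Herglotz function} if $\Im M\succeq0$ and $i\eta M(i\eta)\to-I_p$ as $\eta\to\infty$.

\begin{thm}\label{thm:bulk}
Equation~\eqref{eq:MDE} has exactly one normalized Herglotz solution $M_\alpha$. There is a compactly supported probability measure $\mu_\alpha$ with $\frac1p\Tr M_\alpha(z)=\int(t-z)^{-1}\mu_\alpha(\dd t)$. Almost surely, the empirical spectral measure of $D_n$ converges weakly to $\mu_\alpha$, and
\[
\lambda_{pr+1}(D_n)\to\lambda_+\coloneqq\max\supp\mu_\alpha .
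\]
\end{thm}

Lemma~\ref{lem:real} shows that $M_\alpha$ and the expectation below extend to real $x>\lambda_+$. For such $x$ define
\[
h_\alpha(x)=\lambda_1\Big(\E\big[T(I_p+\alpha^{-1}M_\alpha(x)T)^{-1}\otimes C\big]\Big)-x,
\qquad \Delta_T(\alpha)=\sup_{x>\lambda_+}h_\alpha(x).
\]

\begin{thm}\label{thm:bbp}
The function $h_\alpha$ is continuous and strictly decreasing, and tends to $-\infty$ at infinity. In particular $\Delta_T(\alpha)=\lim_{x\downarrow\lambda_+}h_\alpha(x)$.
\begin{enumerate}
\item If $\Delta_T(\alpha)\le0$, then $h_\alpha$ has no zero, and $\lambda_1(D_n)\to\lambda_+$ a.s.
\item If $\Delta_T(\alpha)>0$, then $h_\alpha$ has a unique zero $\theta_\alpha>\lambda_+$, and $\lambda_1(D_n)\to\theta_\alpha$ a.s.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rec}
If $\Delta_T(\alpha)>0$, there is a constant $\epsilon>0$ such that, almost surely for all large $n$, every top eigenvector of $D_n$ gives $\Ov(\widehat W)\ge\epsilon$.
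\end{thm}

To describe the dependence on $\alpha$, set
\[
\amin(T)=\inf\{\alpha\colon\Delta_T(\alpha)>0\},\qquad
\amax(T)=\inf\{a>0\colon\Delta_T(\alpha)>0\text{ for all }\alpha>a\},
\]
with $\inf\emptyset=\infty$. Case (1) of Theorem~\ref{thm:bbp} holds below the first threshold, and case (2) holds above the second.

\begin{prop}\label{prop:thr}
If $\lambda_1(\E[T\otimes C])>\lambda_1(\E T)$, then $0<\amin(T)\le\amax(T)<\infty$.
\end{prop}

The last result optimizes over $T$, under a condition on the channel.

\begin{hyp}\label{h:C}
We have $\mathbb P(C\ne I_r)>0$, and $C\succeq cI_r$ a.s.\ for a constant $c>0$.
\end{hyp}

\begin{defn}\label{def:T}
Let $1/\ac=\|\E[\bar C\otimes\bar C]\|$. Choose a nonzero $H_*\succeq0$ with $\E[\bar CH_*\bar C]=H_*/\ac$, which exists by Lemma~\ref{lem:CS}. Let the columns of $U$ be an orthonormal basis of the range of $H_*$, and put
\[
C_*=U^\top CU,\qquad T_*=I-C_*^{-1}.
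\]
\end{defn}

\begin{thm}\label{thm:opt}
Under Assumption~\ref{h:C}, we have $0<\ac<\infty$, the map $T_*$ satisfies Assumption~\ref{h:T}, and
\[
\amin(T_*)=\amax(T_*)=\ac .
\]
Moreover, $\amin(T)\ge\ac$ for every $p$ and every $T$ satisfying Assumption~\ref{h:T}.
\end{thm}

These statements contain Theorems 1.3, 1.4, 1.5 and 1.10 and Proposition 1.7 of~\cite{KMP}. There the extreme eigenvalues are shown to converge in probability, and $H_*$ is taken in the relative interior of the set of trace-one eigenmatrices. The eigenvalue that defines $H_*$ in~\cite{KMP} is the norm of $H\mapsto\E[\bar CH\bar C]$ on $\Sym_r$, which equals $1/\ac$ by Lemma~\ref{lem:CS}.

\subsection{Related work}\mbox{}

\textbf{Spectral methods for index models.}
For one index and scalar weights, the transition and the optimal preprocessing are due to Lu and Li~\cite{LL} and Mondelli and Montanari~\cite{MM}. Scalar weights with several indices are treated in~\cite{KZM}, and simultaneously diagonalizable matrix weights in~\cite{Def}. We know of no proof of the general case other than~\cite{KMP}. Several short algebraic steps below are taken or adapted from that paper, and are proved here again. They are the positivity argument in Lemma~\ref{lem:real}, Lemmas~\ref{lem:stab}, \ref{lem:overlap} and~\ref{lem:CS}, the proof of Lemma~\ref{lem:lower}, and the first and last steps of Lemma~\ref{lem:upper}. The middle step of Lemma~\ref{lem:upper} follows up a suggestion in~\cite[Section~7]{KMP} that a variational bound might replace the fixed-point analysis.

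\textbf{Block Wishart matrices.}
The bulk law for weights independent of the covariates is in~\cite{AMS}. Variational formulas for spectral edges go back to Lehner~\cite{Leh}. For the present model they were proved in~\cite{PvH} for positive weights, and in~\cite{MS,KMP} in general. Montanari and Saeed~\cite{MS} also indicate how the absence of noise outliers can be deduced from strong asymptotic freeness, a deep theorem that originates in~\cite{HT}. Recent approaches to Lehner-type bounds for Gaussian series use Gaussian comparison~\cite{CY} or Fock spaces~\cite{BKNPW}. None of these results is used here.

\textbf{Barrier methods.}
The barrier method is due to Batson, Spielman and Srivastava~\cite{BSS}, and was applied to sample covariance matrices by Srivastava and Vershynin~\cite{SV}. Chafa\"i and Tikhomirov~\cite{CT} reached the exact Marchenko--Pastur edges by adding \emph{regularity shifts}, whose total size is controlled by the decrease of the potential. Webb and Lynch-Davies~\cite{WL} choose these shifts so as to bound the Frobenius norm of the resolvent. Our shifts $\delta_k$ are the same device. In those works the barrier and the potential are scalars, and the updates are positive and of rank one. What we add is a matrix barrier, a potential compared in the Loewner order, and the increment $Q_k/n$ that makes the induction close for indefinite, noncommuting weights. Barrier arguments are combined with free probability in~\cite{WLZ}, for the purpose of derandomization.

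\textbf{Deterministic equivalents.}
The leave-one-out computation of Section~\ref{sec:bulk} is of a standard kind; see~\cite{SB,LC}, and~\cite{LM} for scalar weights that depend on the signal. The idea of detecting outliers through the spectral measure in the direction of a spike appears in~\cite{Noi}.

\subsection{Overview}
Section~\ref{sec:outline} states the two probabilistic propositions on which the proof rests. Section~\ref{sec:MDE} treats the Dyson equation, Section~\ref{sec:bulk} the bulk law, and Section~\ref{sec:edge} the barrier argument. The phase transition and the optimal threshold are derived in Sections~\ref{sec:bbp} and~\ref{sec:opt}. Appendix~\ref{app} contains the quoted facts and two lemmas of linear algebra.

\section{Outline of proofs}\label{sec:outline}

\subsection{Signal--noise decomposition}
Let $J=I_p\otimes W_*$. Its range is the signal subspace of $\R^{pd}$, and a unit eigenvector $v$ gives $\Ov(\widehat W)=\|J^\top v\|^2$. Put $m=d-r$, and let $u_i\in\R^m$ be the coordinates of $x_i$ in an orthonormal basis of the orthogonal complement of the range of $W_*$. The $u_i$ are independent standard Gaussian vectors, independent of the responses. The compression of $D_n$ to $\ker J^\top$ is the noise matrix
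\[
P_n=\frac1n\sum_{i=1}^nT_i\otimes u_iu_i^\top .
\]
Since $\pm D_n\preceq C_T\,I_p\otimes\frac1n\sum_i x_ix_i^\top$, Fact~\ref{fact}(c) gives a constant $C_D$ such that
\begin{equation}\label{eq:norm}
\|D_n\|\le C_D\quad\text{for all large }n,\text{ a.s.}
\end{equation}

\subsection{Bulk spectrum}
It is convenient to use the variable $L=-M/\alpha$. Define
\[
Q_T(L)=T(I_p-LT)^{-1},\qquad \cK(L)=\alpha^{-1}L^{-1}+\E\,Q_T(L),
\]
so that~\eqref{eq:MDE} reads $\cK(L(z))=z$. Let $\Pi_n$ be the projection-valued spectral measure of $D_n$, and consider
\[
\Omega_n=\frac nd\,\tau(\Pi_n),\qquad \nu_n=J^\top\Pi_nJ .
\]
These measures have total masses $I_p$ and $I_{pr}$, and $\frac1p\Tr\Omega_n$ is the empirical spectral measure of $D_n$.

\begin{prop}\label{prop:global}
Almost surely, $\Omega_n$ and $\nu_n$ converge weakly to deterministic, compactly supported, real symmetric measures $\Omega$ and $\nu$. For $z\in\C_+$ put
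\[
L_\alpha(z)=\frac1\alpha\int\frac{\Omega(\dd t)}{z-t},\qquad
S(z)=\int\frac{\nu(\dd t)}{z-t},\qquad
\Gamma(z)=\E\big[Q_T(L_\alpha(z))\otimes C\big].
\]
Then
\begin{equation}\label{eq:global}
\cK(L_\alpha(z))=z,\qquad (z-\Gamma(z))S(z)=I_{pr}.
\end{equation}
\end{prop}

Thus $M_\alpha=-\alpha L_\alpha$ and $\mu_\alpha=\frac1p\Tr\Omega$. Since $\Omega$ is positive, $\supp\Omega=\supp\mu_\alpha$.

Call $L\in\Sym_p$ \emph{admissible} if $L\succ0$ and there is a constant $c_L>0$ with $L^{-1}-T\succeq c_L$ a.s. The next proposition is the core of the paper. Its proof makes no use of the Dyson equation.

\begin{prop}\label{prop:edge}
If $L$ is admissible, then $\limsup_n\lambda_1(P_n)\le\lambda_1(\cK(L))$ a.s.
\end{prop}

For $x>\lambda_+$ the matrix $L_\alpha(x)$ turns out to be admissible, with $\cK(L_\alpha(x))=x$. Hence the bound is sharp.

\subsection{Spectral phase transition}
We have $h_\alpha(x)=\lambda_1(\Gamma(x))-x$. By the second equation in~\eqref{eq:global}, the part of $\supp\nu$ above $\lambda_+$ is empty if $h_\alpha$ has no zero, and otherwise its largest point is the zero of $h_\alpha$. Every point of $\supp\nu$ is a limit of eigenvalues. Conversely, an eigenvalue at a fixed distance above $\lambda_1(P_n)$ carries a fixed amount of the mass of $\nu_n$, so it cannot disappear in the weak limit.

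\section{The matrix Dyson equation}\label{sec:MDE}

\subsection{Uniqueness}\label{sec:uniq}
By Fact~\ref{fact}(d), $M=-\alpha L$ is a normalized Herglotz function exactly when $L(z)=\alpha^{-1}\int(z-t)^{-1}\Omega(\dd t)$ for a measure $\Omega$ of mass $I_p$. In that case $\|L(z)\|\le1/(\alpha\Im z)$ and $\Im L(z)\prec0$, so $\Im L(z)^{-1}\succ0$. Therefore
\begin{equation}\label{eq:F}
F_T(z)\coloneqq(L(z)^{-1}-T)^{-1}
\end{equation}
exists, with $\Im F_T(z)\prec0$ and $\|F_T(z)\|\le1/\lambda_{\min}(\Im L(z)^{-1})$. By~\eqref{eq:QF}, $Q_T(L(z))=T+TF_T(z)T$ is analytic on $\C_+$ and locally bounded, uniformly in $y$. So $\cK(L(z))$ and $\E[Q_T(L(z))\otimes C]$ are analytic on $\C_+$.

\begin{lem}\label{lem:uniq}
If $|z|>4C_T$, the equation
\begin{equation}\label{eq:fp}
\big(z-\E\,Q_T(L)\big)L=\alpha^{-1}I_p
\end{equation}
has at most one solution with $\|L\|\le1/(2C_T)$. Consequently,~\eqref{eq:MDE} has at most one normalized Herglotz solution.
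\end{lem}

\begin{proof}
On this ball $\|Q_T(L)\|\le2C_T$, so by~\eqref{eq:Qdiff} the map $L\mapsto Q_T(L)L$ is $4C_T$-Lipschitz. Two solutions thus satisfy $|z|\,\|L-L'\|\le4C_T\|L-L'\|$, and are equal. It follows that two normalized Herglotz solutions agree for large $\Im z$, and hence on $\C_+$.
\end{proof}

Existence is part of Proposition~\ref{prop:global}, whose proof uses nothing from the rest of this section.

\subsection{Continuation to the real axis}
The integral that defines $L_\alpha$ extends it to $(\lambda_+,\infty)$. There $L_\alpha(x)$ is real symmetric, $L_\alpha(x)\succ0$ and $L_\alpha'(x)\prec0$.

\begin{lem}\label{lem:real}
For $x>\lambda_+$, the matrix $L_\alpha(x)$ is admissible and $\cK(L_\alpha(x))=x$. The function $\Gamma$ is continuous on $\C_+\cup(\lambda_+,\infty)$. On $(\lambda_+,\infty)$ it is symmetric, nonincreasing in the Loewner order, and bounded below by $\E[T\otimes C]$.
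\end{lem}

\begin{proof}
Take $L=L_\alpha$ in~\eqref{eq:F}. Since $F_T=(I_p-LT)^{-1}L$, we have $i\eta F_T(i\eta)\to\alpha^{-1}I_p$. By Fact~\ref{fact}(d),
\[
F_T(z)=\frac1\alpha\int\frac{\Theta_T(\dd t)}{z-t}
\]
for a measure $\Theta_T$ of mass $I_p$, which depends measurably on $T$ by the inversion formula. By~\eqref{eq:QF} and~\eqref{eq:global},
\[
\E F_T=L+L(z-\alpha^{-1}L^{-1})L=(1-\alpha^{-1})L+zL^2 .
\]
The right side extends continuously to $(\lambda_+,\infty)$ with Hermitian values. So $\E\Theta_T$ has no mass there, and by positivity neither has $\Theta_T$, almost surely.

Thus $F_T$ extends continuously to $(\lambda_+,\infty)$, with local bounds that are uniform in $y$. On this interval it is nonincreasing and $0\prec F_T(x)\preceq1/(\alpha(x-\lambda_+))$. Letting $z\to x$ in $(L(z)^{-1}-T)F_T(z)=I_p$ gives
\[
L(x)^{-1}-T=F_T(x)^{-1}\succeq\alpha(x-\lambda_+),
\]
which is admissibility. The other claims follow from $Q_T(L)=T+TF_TT$, from $C\succeq0$, and from dominated convergence.
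\end{proof}

\subsection{Stability above the edge}
For a random symmetric matrix $A$, write $\varrho(A)=\|\E[A\otimes A]\|$.

\begin{lem}\label{lem:stab}
Let $x>\lambda_+$, $L=L_\alpha(x)$ and $A=L^{1/2}Q_T(L)L^{1/2}$. Then $\varrho(A)<1/\alpha$.
\end{lem}

\begin{proof}
Differentiating $\cK(L_\alpha(x))=x$ with the help of~\eqref{eq:Qdiff} gives
\[
I_p=-\alpha^{-1}L^{-1}L'L^{-1}+\E[Q_T(L)L'Q_T(L)],\qquad L'=L_\alpha'(x).
\]
Multiply by $L^{1/2}$ on both sides. With $Z=-L^{-1/2}L'L^{-1/2}\succ0$, we get $L=\alpha^{-1}Z-\E[AZA]$. Lemma~\ref{lem:CS} provides a nonzero $X\succeq0$ with $\E[AXA]=\varrho(A)X$. Then
\[
0<\Tr(XL)=(\alpha^{-1}-\varrho(A))\Tr(XZ),
\]
and $\Tr(XZ)>0$.
\end{proof}

\section{Proof of the bulk law}\label{sec:bulk}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Fix $z$ with $\Im z>4C_T\max(1,1/\alpha)$. Let $V_i=n^{-1/2}I_p\otimes x_i$, so that $D_n=\sum_iV_iT_iV_i^\top$, and set
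\[
G=(z-D_n)^{-1},\qquad G_i=(z-D_n+V_iT_iV_i^\top)^{-1},\qquad
\hat L_i=V_i^\top G_iV_i,\qquad \hat Q_i=Q_{T_i}(\hat L_i).
\]
The matrices $G$ and $G_i$ are complex symmetric with norm at most $1/\Im z$, and $G_i$ is independent of $(x_i,y_i)$. Below, $v$ and $w$ are deterministic unit vectors in $\C^{pd}$.

\emph{Step 1: Concentration.} The last identity in~\eqref{eq:wood} gives $\|\hat Q_i\|\le C_T+C_T^2\|x_i\|^2/(n\Im z)$, so $\hat Q_i=\cO(1)$. The vectors $V_i^\top v$ and $V_i^\top G_iv$ are $\cO(n^{-1/2})$, being conditionally Gaussian given $G_i$. Hence, by~\eqref{eq:wood},
\begin{equation}\label{eq:loo}
v^\top(G-G_i)w=(V_i^\top G_iv)^\top\hat Q_i\,(V_i^\top G_iw)=\cO(n^{-1}).
\end{equation}
Let $\E_i$ denote conditional expectation given the first $i$ samples. By Fact~\ref{fact}(b),
\begin{equation}\label{eq:conc}
v^\top(G-\E G)w=\sum_{i=1}^n(\E_i-\E_{i-1})\,v^\top(G-G_i)w=\cO(n^{-1/2}).
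\end{equation}
Each entry of $\tau(G)$ is $1/n$ times a sum of $d$ entries of $G$. So $\tau(G-G_i)=\cO(n^{-1})$ and, with $L_n=\E\,\tau(G)$, also $\tau(G)-L_n=\cO(n^{-1/2})$. Fact~\ref{fact}(a) gives $\hat L_1-\tau(G_1)=\cO(n^{-1/2})$. Altogether, $\hat L_1-L_n=\cO(n^{-1/2})$.

For large $n$ we have $\|L_n\|\le d/(n\Im z)\le1/(2C_T)$, so $\|Q_T(L_n)\|\le2C_T$. Now~\eqref{eq:Qdiff} yields
\begin{equation}\label{eq:Qhat}
\hat Q_1-Q_{T_1}(L_n)=\cO(n^{-1/2}).
\end{equation}

\emph{Step 2: The mean resolvent.} We use in turn exchangeability, the first identity in~\eqref{eq:wood}, and~\eqref{eq:Qhat}:
\begin{align*}
v^\top(z\,\E G-I)w&=n\,\E\big[v^\top V_1T_1V_1^\top Gw\big]=n\,\E\big[v^\top V_1\hat Q_1V_1^\top G_1w\big]\\
&=n\,\E\big[v^\top V_1Q_{T_1}(L_n)V_1^\top G_1w\big]+O(n^{-1/2})
=v^\top\Sigma_n\,(\E G_1)\,w+O(n^{-1/2}).
\end{align*}
The last equality holds by independence, with $\Sigma_n=\E[Q_T(L_n)\otimes xx^\top]$. Since $\E[xx^\top\mid y]=I_d+W_*\bar CW_*^\top$,
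\begin{equation}\label{eq:Sigma}
\Sigma_n=\E\,Q_T(L_n)\otimes I_d+J\,\E[Q_T(L_n)\otimes\bar C]\,J^\top .
\end{equation}
In particular $\|\Sigma_n\|$ is bounded, so~\eqref{eq:loo} lets us replace $\E G_1$ by $\E G$. The estimates are uniform in $v$ and $w$, and therefore
\[
\|(z-\Sigma_n)\,\E G-I\|\to0 .
\]
We apply to this relation first $\tau$ and then $J^\top(\cdot)J$. The second term of~\eqref{eq:Sigma} has bounded rank and norm, so it contributes $O(1/n)$ under $\tau$. Also $J^\top\Sigma_n=\E[Q_T(L_n)\otimes C]J^\top$. We obtain
\begin{equation}\label{eq:two}
\big(z-\E\,Q_T(L_n)\big)L_n\to\alpha^{-1}I_p,\qquad
\big(z-\E[Q_T(L_n)\otimes C]\big)J^\top(\E G)J\to I_{pr}.
\end{equation}

\emph{Step 3: The limit.} Every limit point of $L_n$ solves~\eqref{eq:fp}, so $L_n$ converges by Lemma~\ref{lem:uniq}. By~\eqref{eq:two}, the bounded sequence $J^\top(\E G)J$ converges too. By Step 1 and~\eqref{eq:BC}, the matrices
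\[
\tau(G)=\frac dn\int\frac{\Omega_n(\dd t)}{z-t}\qquad\text{and}\qquad J^\top GJ=\int\frac{\nu_n(\dd t)}{z-t}
\]
converge a.s.\ to the same two limits. This holds simultaneously for all $z$ in a countable set with an accumulation point in $\C_+$. By~\eqref{eq:norm}, the measures are eventually supported in $[-C_D,C_D]$, and a measure is determined by the values of its Stieltjes transform on such a set. So $\Omega_n$ and $\nu_n$ converge weakly a.s.\ to deterministic limits. By~\eqref{eq:two}, the equations~\eqref{eq:global} hold on the countable set. Both sides are analytic by Section~\ref{sec:uniq}, so they hold on $\C_+$.
\end{proof}

Together with Lemma~\ref{lem:uniq}, this proves Theorem~\ref{thm:bulk} except for the assertion on $\lambda_{pr+1}(D_n)$.

\section{The upper spectral edge}\label{sec:edge}

\subsection{Two matrix inequalities}
The first inequality is the tangent-line bound for the matrix inverse. If $B\succ0$ and $R\succ0$, then
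\begin{equation}\label{eq:convex}
R+R(R^{-1}-B)R\preceq B^{-1},
\end{equation}
because the difference of the two sides is $(B^{-1}-R)B(B^{-1}-R)$. The second inequality describes the addition of one sample.

\begin{lem}\label{lem:step}
Let $L,T\in\Sym_p$ satisfy $L\succ0$ and $L^{-1}\succ T$. Let $R\succ0$, and let $V$ be a real matrix with $p$ linearly independent columns such that $V^\top RV\preceq L$. Then $R^{-1}-VTV^\top\succ0$, and
\[
(R^{-1}-VTV^\top)^{-1}\preceq R+RV\,Q_T(L)\,V^\top R .
\]
\end{lem}

\begin{proof}
Put $\hat L=V^\top RV\succ0$. Then $\hat L^{-1}\succeq L^{-1}\succ T$. The matrix $R^{1/2}VTV^\top R^{1/2}$ has the same nonzero eigenvalues as $\hat L^{1/2}T\hat L^{1/2}\prec I_p$, which proves the first claim. By~\eqref{eq:wood}, the inverse equals $R+RVQ_T(\hat L)V^\top R$. Finally, by~\eqref{eq:QF},
\[
Q_T(\hat L)=T+T(\hat L^{-1}-T)^{-1}T\preceq T+T(L^{-1}-T)^{-1}T=Q_T(L).\qedhere
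\]
\end{proof}

\subsection{The barrier argument}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Let $Q_k=Q_{T_k}(L)$. By admissibility and~\eqref{eq:QF}, these matrices are symmetric, with norm at most a constant $C_Q$. In this proof $V_k=n^{-1/2}I_p\otimes u_k$, so that $P_n=\sum_kV_kT_kV_k^\top$. Fix $\eps,\beta>0$, and choose $\kappa>0$ such that $(L^{-1}+\eps)^{-1}\preceq L-3\kappa$.

\emph{Step 1: The barrier.} Start from $B_0=\frac mn(L^{-1}+\eps)\otimes I_m$, for which $\tau(B_0^{-1})\preceq L-3\kappa$. For $k=1,\dots,n$ define
\begin{equation}\label{eq:rec}
R_k=\Big(B_{k-1}+\frac1nQ_k\otimes I_m+\delta_k\Big)^{-1},\qquad B_k=R_k^{-1}-V_kT_kV_k^\top .
\end{equation}
Here $\delta_k$ is the least nonnegative number for which the matrix in parentheses is positive definite and $\Tr R_k^2\le\beta n$. For any symmetric $A$, the function $\delta\mapsto\Tr(A+\delta)^{-2}$ decreases continuously from $\infty$ to $0$ on $(-\lambda_{\min}(A),\infty)$. So $\delta_k$ exists whether or not $B_{k-1}\succ0$, and
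\begin{equation}\label{eq:slack}
\delta_k=0\quad\text{or}\quad\Tr R_k^2=\beta n .
\end{equation}
The matrix $R_k$ is a function of the responses and of $u_1,\dots,u_{k-1}$. Summing~\eqref{eq:rec} gives
\begin{equation}\label{eq:Bn}
B_n=\Big(\frac mn(L^{-1}+\eps)+\frac1n\sum_{k=1}^nQ_k+\sum_{k=1}^n\delta_k\Big)\otimes I_m-P_n .
\end{equation}
We must show that $B_n\succ0$ and that $\sum_k\delta_k$ is small.

\emph{Step 2: The random errors.} Define the $p\times p$ matrices
\[
\xi_k=V_k^\top R_kV_k-\tau(R_k),\qquad
\zeta_k=\tau\Big(R_k\Big(V_kQ_kV_k^\top-\frac1nQ_k\otimes I_m\Big)R_k\Big).
\]
Condition on the responses and on $u_1,\dots,u_{k-1}$. Every entry of $\xi_k$ and $\zeta_k$ then has the form $u_k^\top Au_k-\Tr A$. For the entry $(a,b)$, the matrix $A$ is respectively
\[
\frac1n(R_k)_{ab}\qquad\text{and}\qquad\frac1{n^2}\sum_{e,f\le p}(Q_k)_{ef}(R_k)_{fb}(R_k)_{ae}.
\]
Since $\|R_k\|_{\mathrm F}^2\le\beta n$, these have Frobenius norms at most $\sqrt{\beta/n}$ and $p^2C_Q\beta/n$. Fact~\ref{fact}(a) gives $\xi_k=\cO(n^{-1/2})$ and $\zeta_k=\cO(n^{-1})$. The $\zeta_k$ are martingale differences, so $\sum_{j\le k}\zeta_j=\cO(n^{-1/2})$ by Fact~\ref{fact}(b). By~\eqref{eq:BC}, almost surely for all large $n$,
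\begin{equation}\label{eq:good}
\max_{k\le n}\|\xi_k\|\le\kappa,\qquad
\max_{k\le n}\Big\|\sum_{j\le k}\zeta_j\Big\|\le\kappa,\qquad
\frac{C_Q\beta}n\le\kappa,
\end{equation}
and no $u_k$ vanishes.

\emph{Step 3: The induction.} On this event we claim that, for $0\le k\le n$,
\begin{equation}\label{eq:ind}
B_k\succ0\qquad\text{and}\qquad
\tau(B_k^{-1})+\sum_{j\le k}\delta_j\,\tau(R_j^2)\preceq L-3\kappa+\sum_{j\le k}\zeta_j .
\end{equation}
This is true for $k=0$. Suppose that it holds for $k-1$. Then $\tau(B_{k-1}^{-1})\preceq L-2\kappa$, and~\eqref{eq:convex} gives
\begin{equation}\label{eq:half1}
R_k+\delta_kR_k^2+\frac1nR_k(Q_k\otimes I_m)R_k\preceq B_{k-1}^{-1}.
\end{equation}
The third term is at least $-C_QR_k^2/n$, and $\tau(R_k^2)\preceq\frac1n\Tr R_k^2\le\beta$. Applying $\tau$ and~\eqref{eq:good}, we find $\tau(R_k)\preceq L-\kappa$, and hence $V_k^\top R_kV_k\preceq L$. Lemma~\ref{lem:step} now gives $B_k\succ0$ and
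\begin{equation}\label{eq:half2}
B_k^{-1}\preceq R_k+R_kV_kQ_kV_k^\top R_k .
\end{equation}
Add~\eqref{eq:half1} and~\eqref{eq:half2}, cancel $R_k$, and apply $\tau$. The result is
\[
\tau(B_k^{-1})+\delta_k\,\tau(R_k^2)\preceq\tau(B_{k-1}^{-1})+\zeta_k,
\]
which proves~\eqref{eq:ind} for $k$.

\emph{Step 4: Conclusion.} Take the trace of~\eqref{eq:ind} at $k=n$. By~\eqref{eq:slack} and~\eqref{eq:good}, we get $\beta\sum_k\delta_k\le\Tr L$. Since $B_n\succ0$, formula~\eqref{eq:Bn} yields
\[
\lambda_1(P_n)\le\lambda_1\Big(\frac mn(L^{-1}+\eps)+\frac1n\sum_{k=1}^nQ_k\Big)+\frac{\Tr L}\beta .
\]
The $Q_k$ are bounded and i.i.d., so the matrix on the right tends a.s.\ to $\cK(L)+\eps/\alpha$. Let $\eps\to0$ and $\beta\to\infty$ along sequences.
\end{proof}

The following corollary completes the proof of Theorem~\ref{thm:bulk}. It also recovers the variational formula for the edge in the form given in~\cite{KMP}; see also~\cite{MS}.

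\begin{cor}\label{cor:edge}
Almost surely, $\lambda_1(P_n)$ and $\lambda_{pr+1}(D_n)$ converge to $\lambda_+$. Moreover,
\[
\lambda_+=\inf\{\lambda_1(\cK(L))\colon L\text{ admissible}\}.
\]
\end{cor}

\begin{proof}
For admissible $L$, the bulk law, Cauchy interlacing and Proposition~\ref{prop:edge} give, almost surely,
\[
\lambda_+\le\liminf_n\lambda_{pr+1}(D_n),\qquad
\lambda_{pr+1}(D_n)\le\lambda_1(P_n),\qquad
\limsup_n\lambda_1(P_n)\le\lambda_1(\cK(L)).
\]
By Lemma~\ref{lem:real}, the choice $L=L_\alpha(x)$ makes the last quantity equal to any given $x>\lambda_+$.
\end{proof}

\section{Proofs of the spectral phase transition}\label{sec:bbp}

\begin{lem}\label{lem:overlap}
Let $v$ be a unit eigenvector of $D_n$ with eigenvalue $\lambda\ge\lambda_1(P_n)+g$, where $g>0$. Then
\[
\|J^\top v\|^2\ge\frac{g^2}{g^2+\|D_n\|^2}.
\]
\end{lem}

\begin{proof}
Write $v=a+b$ with $a=JJ^\top v$. Then
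\[
\lambda\|b\|^2=b^\top D_nb+b^\top D_na\le\lambda_1(P_n)\|b\|^2+\|D_n\|\,\|a\|\,\|b\|.
\]
So $g\|b\|\le\|D_n\|\,\|a\|$, and we conclude from $\|a\|^2+\|b\|^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bbp}]
By Lemma~\ref{lem:real}, $\lambda_1(\Gamma(x))$ is continuous and nonincreasing. This gives the stated properties of $h_\alpha(x)=\lambda_1(\Gamma(x))-x$ and of its zeros. Put $\theta=\lambda_+$ in case (1) and $\theta=\theta_\alpha$ in case (2).

In both cases $x-\Gamma(x)\succ0$ for $x>\theta$. By~\eqref{eq:global}, $S(z)=(z-\Gamma(z))^{-1}$ extends continuously to $(\theta,\infty)$ with Hermitian values, so Fact~\ref{fact}(d) gives
\begin{equation}\label{eq:nomass}
\nu((\theta,\infty))=0 .
\end{equation}
In case (2), $\|S(x)\|=1/|h_\alpha(x)|\to\infty$ as $x\downarrow\theta$, so $\theta\in\supp\nu$. In case (1), $\theta\in\supp\Omega$. The measures $\nu_n$ and $\Omega_n$ are carried by the spectrum of $D_n$, so their weak convergence implies $\liminf_n\lambda_1(D_n)\ge\theta$ a.s.

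For the upper bound, fix $g>0$ and an outcome for which~\eqref{eq:norm}, Proposition~\ref{prop:global} and Corollary~\ref{cor:edge} hold. For large $n$ we have $\lambda_1(P_n)\le\theta+g$. If in addition $\lambda_1(D_n)\ge\theta+2g$, Lemma~\ref{lem:overlap} gives
\[
\Tr\nu_n([\theta+2g,\infty))\ge\frac{g^2}{g^2+C_D^2}.
\]
The left side tends to $0$, by weak convergence and~\eqref{eq:nomass}. So $\lambda_1(D_n)<\theta+2g$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $g=(\theta_\alpha-\lambda_+)/2$. By Theorem~\ref{thm:bbp} and Corollary~\ref{cor:edge}, almost surely $\lambda_1(D_n)\ge\lambda_1(P_n)+g$ for all large $n$. Lemma~\ref{lem:overlap} and~\eqref{eq:norm} give the claim with $\epsilon=g^2/(g^2+C_D^2)$.
\end{proof}

\section{Optimality of the preprocessing map}\label{sec:opt}

\subsection{A lower bound on the threshold}
The first lemma does not need Assumption~\ref{h:C}.

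\begin{lem}\label{lem:lower}
If $\alpha\varrho(\bar C)\le1$, then $\Delta_T(\alpha)\le0$.
\end{lem}

\begin{proof}
Fix $x>\lambda_+$, and let $L$ and $A$ be as in Lemma~\ref{lem:stab}. From $x=\alpha^{-1}L^{-1}+\E\,Q_T(L)$ we get
\[
(L^{1/2}\otimes I_r)\,(\Gamma(x)-x)\,(L^{1/2}\otimes I_r)=\E[A\otimes\bar C]-\alpha^{-1}.
\]
By Lemmas~\ref{lem:CS} and~\ref{lem:stab}, $\|\E[A\otimes\bar C]\|^2\le\varrho(A)\varrho(\bar C)<\alpha^{-2}$. So $\Gamma(x)\prec x$, that is, $h_\alpha(x)<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thr}]
Since $\varrho(\bar C)<\infty$, Lemma~\ref{lem:lower} gives $\amin(T)>0$. For large $\alpha$, the matrix $L=\alpha^{-1/2}I_p$ is admissible and $\cK(L)=\E T+O(\alpha^{-1/2})$. By Corollary~\ref{cor:edge} and the hypothesis, $\lambda_+<\lambda_1(\E[T\otimes C])$ for all large $\alpha$. Any $x$ strictly between these two numbers has $h_\alpha(x)>0$, because $\Gamma(x)\succeq\E[T\otimes C]$.
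\end{proof}

\subsection{The optimal preprocessing map}
We now impose Assumption~\ref{h:C}. Then $C_*\succeq c$, so $\|T_*\|\le\max(1,1/c)$.

\begin{lem}\label{lem:upper}
If $\alpha>\ac$, then $\Delta_{T_*}(\alpha)>0$.
\end{lem}

\begin{proof}
Take $T=T_*$ and put $\bar C_*=C_*-I$. Note that $\E\bar C_*=0$ and $T_*C_*=C_*T_*=\bar C_*$.

\emph{Step 1: Restriction to the range of $H_*$.} If $H_*v=0$, then $\E\|H_*^{1/2}\bar Cv\|^2=v^\top H_*v/\ac=0$. So the symmetric matrix $\bar C$ a.s.\ preserves the kernel of $H_*$, and hence its range. With $H=U^\top H_*U\succ0$, this gives
\begin{equation}\label{eq:restrict}
U^\top C=C_*U^\top,\qquad \E[\bar C_*H\bar C_*]=H/\ac .
\end{equation}
In particular, $\varrho(\bar C_*)\ge1/\ac$.

\emph{Step 2: A test matrix.} For $t>0$, the matrix $L_t=(I+tH)^{-1}$ is admissible, since $L_t^{-1}-T_*=C_*^{-1}+tH$. The inverse of this last matrix is $C_*-tC_*(H^{-1}+tC_*)^{-1}C_*$. So~\eqref{eq:QF} gives
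\[
Q_{T_*}(L_t)=\bar C_*-t\,\bar C_*(H^{-1}+tC_*)^{-1}\bar C_* .
\]
Since $0\prec(H^{-1}+tC_*)^{-1}\preceq H$, dominated convergence and~\eqref{eq:restrict} show that, as $t\downarrow0$,
\[
\frac{\cK(L_t)-\alpha^{-1}}t=\frac H\alpha-\E\big[\bar C_*(H^{-1}+tC_*)^{-1}\bar C_*\big]
\longrightarrow\Big(\frac1\alpha-\frac1{\ac}\Big)H\prec0 .
\]
By Corollary~\ref{cor:edge}, $\lambda_+<1/\alpha$.

\emph{Step 3: An eigenvector of $\Gamma(1/\alpha)$.} Let $L=L_\alpha(1/\alpha)$ and $Q=Q_{T_*}(L)$. If $L$ were the identity, the matrix $A$ of Lemma~\ref{lem:stab} would be $T_*C_*=\bar C_*$, and $\varrho(A)\ge1/\ac>1/\alpha$ would contradict that lemma. So $Y=(I-L)U^\top$ is nonzero.

From $(I-L)C_*=(I-LT_*)C_*-L$ we get $Q(I-L)C_*=\bar C_*-QL$. The equation $\cK(L)=1/\alpha$ says that $-(\E Q)L=(I-L)/\alpha$. Together with~\eqref{eq:restrict}, this gives
\[
\E[QYC]=\E[Q(I-L)C_*]\,U^\top=Y/\alpha .
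\]
The map $Y\mapsto\E[QYC]$ has matrix $\E[Q\otimes C]=\Gamma(1/\alpha)$. So $1/\alpha$ is an eigenvalue of $\Gamma(1/\alpha)$, and $h_\alpha(1/\alpha)\ge0$. As $h_\alpha$ is strictly decreasing, it is positive on $(\lambda_+,1/\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The number $1/\ac=\varrho(\bar C)$ is finite. It is positive because $\E[\bar C\otimes\bar C]$ acts as $Y\mapsto\E[\bar CY\bar C]$ and $\E\bar C^2\ne0$. Lemma~\ref{lem:lower} gives $\amin(T)\ge\ac$ for every $T$, and Lemma~\ref{lem:upper} gives $\amax(T_*)\le\ac$. Finally, $\amin(T_*)\le\amax(T_*)$ by definition.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

We quote the following classical statements.

\begin{fact}\label{fact}
For each $\ell\ge2$ there is a constant $c_\ell$ for which \textup{(a)} and \textup{(b)} hold.
\begin{enumerate}[\upshape(a)]
\item If $u\sim\mathcal N(0,I_m)$ and $A\in\C^{m\times m}$, then $\|u^\top Au-\Tr A\|_{L^\ell}\le c_\ell\|A\|_{\mathrm F}$ \textup{\cite[Theorem~6.2.1]{Ver}}.
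\item Complex martingale differences satisfy $\|\sum_jX_j\|_{L^\ell}\le c_\ell(\sum_j\|X_j\|_{L^\ell}^2)^{1/2}$ \textup{\cite{Bur}}.
\item An $n\times d$ matrix $X$ with independent standard Gaussian entries satisfies $\mathbb P(\|X\|>\sqrt n+\sqrt d+t)\le e^{-t^2/2}$ for $t\ge0$ \textup{\cite[Theorem~II.13]{DS}}.
\item Let $F\colon\C_+\to\C^{p\times p}$ be analytic, with $\Im F\preceq0$ and $i\eta F(i\eta)\to A$ as $\eta\to\infty$. Then $F(z)=\int(z-t)^{-1}\Theta(\dd t)$ for a unique matrix-valued measure $\Theta$, of mass $A$, given by the Stieltjes inversion formula. In particular, $\Theta$ has no mass on an open interval to which $F$ extends continuously with Hermitian values \textup{\cite[Section~5]{GT}}.
\end{enumerate}
\end{fact}

\begin{lem}
Whenever the inverses that appear exist, $Q_T(L)=(I-TL)^{-1}T$ and
\begin{gather}
Q_T(L)-Q_T(L')=Q_T(L)(L-L')Q_T(L'),\label{eq:Qdiff}\\
Q_T(L)=T+T(L^{-1}-T)^{-1}T,\qquad (L^{-1}-T)^{-1}=L+LQ_T(L)L.\label{eq:QF}
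\end{gather}
If $B$ and $B-VTV^\top$ have inverses $G$ and $G'$, then $\hat Q=Q_T(V^\top GV)$ exists, and
\begin{equation}\label{eq:wood}
TV^\top G'=\hat QV^\top G,\qquad G'=G+GV\hat QV^\top G,\qquad \hat Q=T+TV^\top G'VT .
\end{equation}
\end{lem}

\begin{proof}
The first formula follows from $(I-TL)T=T(I-LT)$. Multiplying~\eqref{eq:Qdiff} by $I-TL$ on the left and $I-L'T$ on the right turns both sides into $T(L-L')T$. For~\eqref{eq:QF}, use $(L^{-1}-T)^{-1}=(I-LT)^{-1}L$ and $(I-LT)^{-1}=I+LT(I-LT)^{-1}$.

Let $\hat L=V^\top GV$. Since $\det(B-VTV^\top)=\det B\,\det(I-\hat LT)$, the matrix $\hat Q$ exists. Multiplying $G'=G+GVTV^\top G'$ by $TV^\top$ on the left gives $(I-T\hat L)TV^\top G'=TV^\top G$. This is the first identity in~\eqref{eq:wood}, and substituting it back gives the second. For the third, multiply the first by $VT$ on the right and use $\hat Q\hat LT=\hat Q-T$.
\end{proof}

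\begin{lem}\label{lem:CS}
Let $A\in\Sym_p$ and $B\in\Sym_r$ be square-integrable random matrices, and let $\varrho(A)=\|\E[A\otimes A]\|$. Then
\[
\|\E[A\otimes B]\|^2\le\varrho(A)\varrho(B),
\]
and there is a nonzero $X\succeq0$ with $\E[AXA]=\varrho(A)X$.
\end{lem}

\begin{proof}
The matrix $\E[A\otimes B]$ represents the self-adjoint map $Y\mapsto\E[AYB]$ on $\R^{p\times r}$. Let $\varrho_+(A)\le\varrho(A)$ be the maximum of $\E\Tr(XAXA)$ over $X\succeq0$ with $\|X\|_{\mathrm F}=1$. Take $Y$ with $\|Y\|_{\mathrm F}=1$ and singular value decomposition $Y=\sum_j\sigma_jv_jw_j^\top$. By the Cauchy--Schwarz inequality,
\begin{align*}
\big(\E\Tr(Y^\top AYB)\big)^2&=\Big(\E\sum_{j,k}\sigma_j\sigma_k(v_j^\top Av_k)(w_j^\top Bw_k)\Big)^2\\
&\le\E\sum_{j,k}\sigma_j\sigma_k(v_j^\top Av_k)^2\cdot\E\sum_{j,k}\sigma_j\sigma_k(w_j^\top Bw_k)^2 .
\end{align*}
The first factor is $\E\Tr(XAXA)$ with $X=\sum_j\sigma_jv_jv_j^\top$, so it is at most $\varrho_+(A)$. Likewise the second is at most $\varrho_+(B)$. Hence $\|\E[A\otimes B]\|^2\le\varrho_+(A)\varrho_+(B)$, which gives the inequality. Taking $B=A$ shows that $\varrho_+(A)=\varrho(A)$. A maximizer $X$ for $\varrho_+(A)$ therefore maximizes the Rayleigh quotient of $Y\mapsto\E[AYA]$ over all matrices, and is the required eigenvector.
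\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} K.~Asgari, A.~Montanari and B.~Saeed, \emph{Local minima of the empirical risk in high dimension: general theorems and convex examples}, preprint (2025).

\bibitem{BBP} J.~Baik, G.~Ben Arous and S.~P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. 33 (2005), 1643--1697.

\bibitem{BCSH} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel, \emph{Matrix concentration inequalities and free probability II}, arXiv:2406.11453.

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}, arXiv:2610.01982.

\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{Bur} D.~L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

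\bibitem{CT} D.~Chafa\"i and K.~Tikhomirov, \emph{On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence}, Probab. Theory Related Fields 170 (2018), 847--889.

\bibitem{CY} B.~Collins and Y.~Yamagishi, \emph{A Sudakov--Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums}, arXiv:2606.21137.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in Handbook of the Geometry of Banach Spaces, Vol.~1, North-Holland (2001), 317--366.

\bibitem{Def} L.~Defilippis, Y.~Dandi, P.~Mergny, F.~Krzakala and B.~Loureiro, \emph{Optimal spectral transitions in high-dimensional multi-index models}, NeurIPS (2025), arXiv:2502.02545.

\bibitem{GT} F.~Gesztesy and E.~Tsekanovskii, \emph{On matrix-valued Herglotz functions}, Math. Nachr. 218 (2000), 61--138.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. 162 (2005), 711--775.

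\bibitem{KZM} F.~Kova\v{c}evi\'c, Y.~Zhang and M.~Mondelli, \emph{Spectral estimators for multi-index models: precise asymptotics and optimal weak recovery}, COLT (2025).

\bibitem{KMP} F.~Krzakala, P.~Mergny and V.~Piccolo, \emph{Spectral phase transitions in Gaussian multi-index models}, arXiv:2608.12183.

\bibitem{Leh} F.~Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. 121 (1999), 453--486.

\bibitem{LM} Z.~Liao and M.~W. Mahoney, \emph{Hessian eigenspectra of more realistic nonlinear models}, arXiv:2103.01519.

\bibitem{LC} C.~Louart and R.~Couillet, \emph{Concentration of measure and large random matrices with an application to sample covariance matrices}, arXiv:1805.08295.

\bibitem{LL} Y.~M. Lu and G.~Li, \emph{Phase transitions of spectral initialization for high-dimensional non-convex estimation}, Inf. Inference 9 (2020), 507--541.

\bibitem{MM} M.~Mondelli and A.~Montanari, \emph{Fundamental limits of weak recovery with applications to phase retrieval}, Found. Comput. Math. 19 (2019), 703--773.

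\bibitem{MS} A.~Montanari and B.~Saeed, \emph{Variational formulas for the spectrum of block Wishart matrices}, arXiv:2606.27774.

\bibitem{Noi} N.~Noiry, \emph{Spectral measures of spiked random matrices}, J. Theoret. Probab. 34 (2021), 923--952.

\bibitem{PvH} E.~Parmaksiz and R.~van Handel, \emph{Computing extreme singular values of free operators}, preprint (2025).

\bibitem{SB} J.~W. Silverstein and Z.~D. Bai, \emph{On the empirical distribution of eigenvalues of a class of large dimensional random matrices}, J. Multivariate Anal. 54 (1995), 175--192.

\bibitem{SV} N.~Srivastava and R.~Vershynin, \emph{Covariance estimation for distributions with $2+\varepsilon$ moments}, Ann. Probab. 41 (2013), 3081--3111.

\bibitem{Tro} E.~Troiani, Y.~Dandi, L.~Defilippis, L.~Zdeborov\'a, B.~Loureiro and F.~Krzakala, \emph{Fundamental computational limits of weak learnability in high-dimensional multi-index models}, AISTATS (2025).

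\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press (2018).

\bibitem{WLZ} R.~Wang, L.~C. Lau and H.~Zhou, \emph{Derandomizing matrix concentration inequalities from free probability}, arXiv:2601.08111.

\bibitem{WL} M.~Webb and M.~Lynch-Davies, \emph{Sharp tail bounds for the extreme singular values of sub-Gaussian matrices}, arXiv:2612.40048.

\end{thebibliography}

\end{document}
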